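\documentclass[aps,pra,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Beyond the imaginarity-generating power: Exact cost of quantum channels in uses of a unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unitary gate that is not real creates imaginarity, and its imaginarity-generating power (IGP) records how much it creates on average. We determine exactly what a given number of uses of such a gate can achieve when real operations and quantum memory are free. Let $\A$ be the worst-case Bures angle between a channel and its complex conjugate. For every unitary $U$, every channel $\Phi$ and every $n\ge2$, we prove that $n$ uses of $U$ implement $\Phi$ exactly if and only if $\A(\Phi)\le n\A(U)$. A sequential circuit suffices, and indefinite causal order gives no advantage. We also solve the single-use case, which for unitary targets is a containment problem for two polygons. For $n\ge2$ we obtain the optimal fidelity for all targets and the optimal diamond-norm error for unitary targets. We then extend the IGP formula to all channels and show that a real superchannel can multiply the IGP of a $d$-dimensional gate by at most $\frac2d\lfloor d^2/4\rfloor$, a constant that cannot be lowered. Finally, one use of a Haar-random gate simulates every channel exactly, except with probability $2^{-d^2/4+O(d\log d)}$.
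\end{abstract}

\maketitle

\section{Introduction}

A quantum resource theory declares some operations free and asks what else becomes possible when a costly state or process is supplied~\cite{CG}. Its measures are most informative when they decide which conversions can be carried out, and at what price. In the theory of imaginarity the free objects are those with real matrix elements in a fixed basis~\cite{HG,Wu21}. Interest in it has grown with the proof that real and complex quantum theory make different predictions in networks~\cite{Renou}.

For states, the role of imaginarity in implementing gates is understood. The state $|{+i}\rangle=(|0\rangle+i|1\rangle)/\sqrt2$ makes real operations universal~\cite{Takeuchi}, whereas a state that is not maximally imaginary implements no non-real unitary exactly~\cite{NTA}. For gates, Awasthi \emph{et al.}~\cite{IGP} introduced the imaginarity-generating power (IGP), modeled on the entangling power~\cite{Zanardi}. They expressed it through $|\Tr U^TU|$, proved it monotone under mixtures of orthogonal pre- and post-processing, and showed that it is nearly maximal for random gates. They left general channels open.

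Two later works allow real superchannels with memory. Wu \emph{et al.}~\cite{Wu26} bounded exact conversion rates and studied one-shot distillation and dilution relative to a noisy reference gate. Luo \emph{et al.}~\cite{Luo} expressed both one-shot tasks through the discrimination of a channel from its conjugate. They also characterized the channels that are universal in one call, wrote general one-call conversion as a semidefinite program, and showed that discrimination probabilities do not determine convertibility. The closed formulas of these works concern one call, with the reference family as source or target. To our knowledge, the number of uses of a given gate needed to implement a given channel has not been determined.

Here we determine this number for every unitary source and every target channel, in all finite dimensions. Apart from a single-use exception, which we also characterize, it is the ratio of two angles rounded up. The lower bound resembles known bounds for channel discrimination~\cite{Acin,DFY,YF}. Those concern telling two channels apart, whereas our matching construction must reproduce a whole channel on every input. The result also gives the largest IGP that $n$ uses of a gate can yield, and the exact extent to which the IGP fails to be a monotone once memory is free.

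Section~\ref{sec:rt} fixes the framework. Section~\ref{sec:main} introduces the imaginarity angle and proves the conversion theorems. Section~\ref{sec:igp} applies them to the IGP, Sec.~\ref{sec:typ} treats random gates, and Sec.~\ref{sec:con} concludes. Three longer proofs are in the appendices.

\section{Framework for imaginarity}
\label{sec:rt}

All spaces are finite dimensional and have fixed bases. A star denotes entrywise conjugation, and $\|\cdot\|$ is the operator norm. We use Stinespring's theorem, Uhlmann's theorem and the Fuchs--van de Graaf inequality as given in Ref.~\cite{Watrous}.

\subsection{Static setting}

A state is free if it is real. A channel is free, or \emph{real}, if it has real Kraus operators, or equivalently a real Choi matrix~\cite{HG}. The following lemma extends the conversion of pure states~\cite{HG,Wu21} to isometries.

\begin{lemma}\label{lem:gram}
(a) If isometries $X,Y$ with the same input space satisfy $X^TX=Y^TY$, then some real channel maps $X\rho X^\dagger$ to $Y\rho Y^\dagger$ for all $\rho$.
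(b) Every complex symmetric $T$ with $\|T\|\le1$ equals $J^TJ$ for some isometry $J$.
\end{lemma}

\begin{proof}
(a) Write $X=P+iQ$ with $P,Q$ real. Then
\begin{equation}\label{eq:PQ}
P^TP+Q^TQ=I,\qquad P^TQ=Q^TP,\qquad X^TX=P^TP-Q^TQ+2iP^TQ .
\end{equation}
Hence $X^TX$ determines the Gram matrix of the columns of $P$ and $Q$. The same holds for $Y$, so there is a real partial isometry $O$, supported on the span of these columns, with $OX=Y$. Complete $O$ to a channel by the Kraus operators $|0\rangle\langle w|$, where $w$ runs over a real orthonormal basis of $\ker O$. These operators annihilate $X$.

(b) Takagi's factorization~\cite{HJ} gives $T=V^T\mathrm{diag}(s_k)V$ with $V$ unitary and $0\le s_k\le1$. Take $J=J_0V$, where $J_0|k\rangle=|k\rangle\otimes(\sqrt{1+s_k}\,|0\rangle+i\sqrt{1-s_k}\,|1\rangle)/\sqrt2$.
\end{proof}

\subsection{Dynamical setting}

We identify a unitary with its channel, so global phases are irrelevant. The conjugate $\Phi^*$ of a channel is obtained by conjugating its Kraus operators.

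\medskip\noindent\textbf{Definition 1.} (Real circuit). \textit{A real circuit with $n$ uses of a channel $\Phi$ is}
\begin{equation}
\Theta[\Phi]=\Xi_n\circ(\Phi\otimes\mathrm{id})\circ\Xi_{n-1}\circ\cdots\circ(\Phi\otimes\mathrm{id})\circ\Xi_0 ,
\end{equation}
\textit{where the $\Xi_k$ are real channels and $\mathrm{id}$ acts on an arbitrary finite memory.}

\medskip For $n=1$ these are the real superchannels of Refs.~\cite{Wu26,Luo}. A use can always be wasted on an ancilla. Our impossibility results hold for a larger class.

\medskip\noindent\textbf{Definition 1a.} (Real process). \textit{A real process with $n$ uses assigns to each $d$-dimensional unitary $U$ a channel $\Theta[U]$ with finitely many Kraus operators $L_k(U)$. Their entries are homogeneous polynomials of degree $n$ in the entries of $U$, with real coefficients.}

\medskip Real circuits are of this form. So are strategies with indefinite causal order~\cite{OCB} whose process matrix is real, as one sees by expanding that matrix in real eigenvectors.

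For states let $\B(\rho,\sigma)=\arccos\|\sqrt\rho\sqrt\sigma\|_1$. For channels let
\begin{equation}
\B(\Phi,\Psi)=\max_\psi\B\big((\Phi\otimes\mathrm{id})(\psi),(\Psi\otimes\mathrm{id})(\psi)\big),
\end{equation}
where $\psi$ is a pure state of the input and a reference. This is a metric, and it does not increase when both channels undergo the same pre- and post-processing~\cite{GLN}. The worst-case fidelity is $F=\cos^2\B$. The diamond distance $D(\Phi,\Psi)=\frac12\|\Phi-\Psi\|_\diamond$ obeys $D\le\sin\B$, with equality for two unitaries.

\section{Imaginarity angle and exact manipulation of unitary dynamics}
\label{sec:main}

\noindent\textbf{Definition 2.} (Imaginarity angle). \textit{The imaginarity angle of a channel is $\A(\Phi)=\B(\Phi,\Phi^*)\in[0,\pi/2]$.}

\medskip For a state, $\sin^2(\A/2)$ is the geometric imaginarity~\cite{KDS}. For a channel, $\cos\A$ is a root channel fidelity and can be computed by semidefinite programming~\cite{YF,KW}.

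\subsection{Basic properties of the angle}

\begin{property}\label{p:mono}
(\textbf{Faithfulness and monotonicity}) $\A(\Phi)=0$ if and only if $\Phi$ is real. Every real circuit with $n$ uses satisfies $\A(\Theta[\Phi])\le n\A(\Phi)$.
\end{property}

\begin{proof}
The angle vanishes exactly when the Choi matrix is real. Next, $\Theta[\Phi]^*=\Theta[\Phi^*]$. Replacing $\Phi$ by $\Phi^*$ in one slot moves the resulting channel by at most $\A(\Phi)$ in the metric $\B$. Do this for each slot in turn.
\end{proof}

\begin{property}\label{p:var}
(\textbf{Variational form}) Let $W$ be a Stinespring isometry of $\Phi$, and put $G_T=W^T(I\otimes T)W$ for $T$ acting on the environment. Then
\begin{equation}\label{eq:var}
\cos\A(\Phi)=\max_{\|T\|\le1}\lambda_{\min}\Big(\frac{G_T+G_T^\dagger}{2}\Big),
\end{equation}
and the maximum is attained at a symmetric $T$.
\end{property}

\begin{proof}
We follow the standard argument for channel fidelities~\cite{YF}. The isometry $W^*$ dilates $\Phi^*$. By Uhlmann's theorem, the root fidelity of the two outputs is $\max_{\|T\|\le1}\mathrm{Re}\Tr(\rho G_T)$, where $\rho$ is the input marginal. Minimizing over $\rho$ and applying the minimax theorem gives Eq.~\eqref{eq:var}. Since $G_{T^T}=G_T^T$, the objective has the same value at $T$ and $T^T$. It is concave, so $(T+T^T)/2$ is optimal whenever $T$ is.
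\end{proof}

For a unitary $U$, the matrix $M=U^TU$ is symmetric and unitary. Its real and imaginary parts commute, so it has a real orthonormal eigenbasis $v_j$, with eigenvalues $\mu_j$~\cite{IGP}. We call $\C(U)=\mathrm{conv}\{\mu_j\}\subset\mathbb C$ the \emph{polygon} of $U$. Each of its points equals $v^TMv$ for a real unit vector $v=\sum_j\sqrt{p_j}\,v_j$.

\begin{property}\label{p:uni}
(\textbf{Unitaries}) $\cos\A(U)$ is the distance from $0$ to $\C(U)$. If $\alpha=\A(U)<\pi/2$, then up to a phase $U=Oe^{iK_U}$, with $O$ real orthogonal and $K_U$ real symmetric. The largest and smallest eigenvalues of $K_U$ are $\pm\alpha/2$.
\end{property}

\begin{proof}
The overlap of the outputs of $U$ and $U^*$ is $|\Tr\rho M|$, and $\Tr\rho M$ ranges over $\C(U)$. If $0\notin\C(U)$, the $\mu_j=e^{i\phi_j}$ lie in an open half circle. Choose the phase of $U$ so that the shortest arc containing them is centered at $1$. The point of $\C(U)$ nearest to $0$ is the midpoint of the chord of this arc, so the arc is $[-\alpha,\alpha]$. Put $K_U=\frac12\sum_j\phi_jv_jv_j^T$. The unitary $O=Ue^{-iK_U}$ satisfies $O^TO=I$ and is therefore real.
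\end{proof}

\subsection{Channels reachable with several uses}

\begin{theorem}\label{th:main}
\textbf{Exact conversion.} Let $U$ be a unitary and $\Phi$ a channel, of arbitrary finite dimensions.

(i) Every real process with $n$ uses satisfies $\A(\Theta[U])\le n\A(U)$.

(ii) If $n\ne1$ and $\A(\Phi)\le n\A(U)$, then $\Theta[U]=\Phi$ for some real circuit with $n$ uses.

Thus, for $n\ge2$, the channels reachable with $n$ uses of $U$ are exactly those with $\A(\Phi)\le n\A(U)$.
\end{theorem}

The construction has two steps. The first concentrates all the imaginarity of $\Phi$ in an evolution under a real Hamiltonian of small norm. The second synthesizes that evolution from $U$.

\begin{lemma}\label{lem:dil}
Every channel can be written as $\Phi(\rho)=\Tr_E[e^{iK}R\rho R^Te^{-iK}]$, where $R$ is a real isometry and $K$ is real symmetric with $\|K\|\le\A(\Phi)/2$.
\end{lemma}

\begin{lemma}\label{lem:phase}
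Let $0<\A(U)<\pi/2$ and $n\ge2$. For every real symmetric $K$ with $\|K\|\le n\A(U)/2$, some real circuit with $n$ uses of $U$ implements $e^{iK}$.
\end{lemma}

These are proved in Appendices~\ref{app:dil} and~\ref{app:phase}. Lemma~\ref{lem:dil} is a real counterpart of the optimal unitary extensions of Fung and Chau~\cite{FC} and the constrained dilations of Choi and Li~\cite{CL}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\alpha=\A(U)$.

(i) We use a continuous form of the polynomial method~\cite{Beals}. We may assume $n\ge1$ and $n\alpha<\pi/2$. With Property~\ref{p:uni}, define $U_t=Oe^{itK_U}$, so that $U_1=U$ and $U_{-1}=U^*$. The operator
\begin{equation}
W_t=\sum_kL_k(U_t)\otimes|k\rangle
\end{equation}
is an isometry for every real $t$, and $W_{-1}=W_1^*$ because the coefficients are real. Its entries are finite linear combinations of functions $e^{i\lambda t}$ with $|\lambda|\le n\alpha/2$.

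Bernstein's inequality~\cite{Boas} states that such a combination $h$, with frequencies in $[-\sigma,\sigma]$, obeys $\sup_{\mathbb R}|h'|\le\sigma\sup_{\mathbb R}|h|$. Applied to $\langle u|W_t|v\rangle$ for unit vectors $u,v$, it gives $\|dW_t/dt\|\le n\alpha/2$. For every input $\psi$, the curve $(W_t\otimes I)\psi$, $-1\le t\le1$, therefore has length at most $n\alpha$ on the unit sphere. Its endpoints have overlap at least $\cos n\alpha$. They purify the outputs of $\Theta[U]$ and $\Theta[U]^*$, which proves (i).

(ii) If $n\alpha=0$, then $\Phi$ is real and no use is needed. If $0<\alpha<\pi/2$ and $n\ge2$, apply the isometry $R$ of Lemma~\ref{lem:dil}, implement $e^{iK}$ by Lemma~\ref{lem:phase}, and discard $E$. If $\alpha=\pi/2$, there is a real unit vector $v$ with $v^TMv=0$. The isometries $X=I\otimes Uv$ and $Y=W\otimes|{+i}\rangle$, where $W$ dilates $\Phi$, satisfy $X^TX=0=Y^TY$. By Lemma~\ref{lem:gram}(a), one use already suffices.
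\end{proof}

\subsection{Channels reachable with one use}

For one use, the whole polygon matters.

\begin{theorem}\label{th:one}
\textbf{Single use.} Let $W$ be a minimal Stinespring isometry of $\Phi$. A real superchannel converts $U$ into $\Phi$ if and only if
\begin{equation}\label{eq:one}
W^T(I\otimes T)W=\sum_j\mu_jE_j
\end{equation}
for some $T$ with $\|T\|\le1$ and some $E_j\ge0$ with $\sum_jE_j=I$. In particular, $U$ can be converted into a unitary $V$ if and only if
\begin{equation}\label{eq:poly}
c\,\C(V)\subseteq\C(U)\quad\text{for some }c\in\mathbb C .
\end{equation}
\end{theorem}

\begin{proof}
Suppose a converter exists. Keeping all environments, it acts as $X=R'(U\otimes I)R$ with real isometries $R,R'$. Hence $X^TX=R^T(M\otimes I)R=\sum_j\mu_jE_j$, where $E_j=R^T(v_jv_j^T\otimes I)R$. Since $X$ dilates $\Phi$, we have $X=(I\otimes J)W$ for an isometry $J$. Equation~\eqref{eq:one} holds with $T=J^TJ$.

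Conversely, average Eq.~\eqref{eq:one} with its transpose. This makes $T$ symmetric and every $E_j$ real. Write $T=J^TJ$ by Lemma~\ref{lem:gram}(b), and let $R=\sum_jv_j\otimes\sqrt{E_j}$, a real isometry. Then $X=(U\otimes I)R$ and $Y=(I\otimes J)W$ satisfy $X^TX=Y^TY$. Lemma~\ref{lem:gram}(a), followed by a partial trace, supplies the post-processing.

For $W=V$ the operator $T$ is a number $c$. Write $V^TV=\sum_k\nu_ku_ku_k^T$ with real orthonormal $u_k$. Equation~\eqref{eq:one} gives $c\nu_k=\sum_j\mu_j\,u_k^TE_ju_k\in\C(U)$. Conversely, if $c\nu_k=\sum_jp_{jk}\mu_j$ with probability weights $p_{jk}$, then $|c|\le1$ and $E_j=\sum_kp_{jk}u_ku_k^T$ solves Eq.~\eqref{eq:one}.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:one} together give the exact cost.

\begin{corollary}\label{co:cost}
Let $\A(U)>0$ and $\A(\Phi)>0$. The least number of uses of $U$ in a real circuit implementing $\Phi$ is $1$ if Eq.~\eqref{eq:one} is solvable, and
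\begin{equation}
\max\big\{2,\ \lceil\A(\Phi)/\A(U)\rceil\big\}
\end{equation}
otherwise. If $\A(\Phi)>\A(U)$, it equals $\lceil\A(\Phi)/\A(U)\rceil$, and no real process does better.
\end{corollary}

In particular, $\lceil\pi/(2\A(U))\rceil$ uses implement any channel. This extreme case also follows from the perfect discrimination of unitaries~\cite{Acin} and the universality of $|{+i}\rangle$, and its one-use instance is contained in Corollary~1 of Ref.~\cite{Luo}. Corollary~\ref{co:cost} adds the cost of every channel of intermediate strength.

\medskip\noindent\textbf{Remark 1.} The exception at $n=1$ does occur. Let $Z_\alpha=\mathrm{diag}(e^{i\alpha/2},e^{-i\alpha/2})$ with $0<\alpha<\pi/2$, and $V=Z_\alpha\oplus1$. Both gates have angle $\alpha$. However, $\C(V)$ is a triangle and $\C(Z_\alpha)$ is a segment that avoids $0$. So $V$ costs two uses of $Z_\alpha$.

\medskip\noindent\textbf{Remark 2.} Parallel uses are optimal for discriminating two unitaries~\cite{Acin,DFY}, but not for conversion. Let $0<\alpha<\pi/4$ and $V^TV=\mathrm{diag}(e^{2i\alpha},e^{-2i\alpha},e^{i\alpha})$. Two sequential uses of $Z_\alpha$ give $V$ by Theorem~\ref{th:main}. Two parallel uses amount to one use of $Z_\alpha\otimes Z_\alpha$, whose polygon has vertices $1$ and $e^{\pm2i\alpha}$. Equation~\eqref{eq:poly} then requires $\mathrm{Re}(ce^{\pm2i\alpha})\ge\cos2\alpha$, which forces $c=1$. But $e^{i\alpha}$ is not in that polygon.

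\subsection{Optimal approximate conversion}

From now on let $\gamma_n=\min\{n\A(U),\pi/2\}$ and $x_+=\max\{x,0\}$.

\begin{theorem}\label{th:err}
\textbf{Optimal errors.} Let $n\ne1$. For every channel $\Phi$ and every unitary $V$,
\begin{align}
\max_\Theta F(\Theta[U],\Phi)&=\cos^2\frac{(\A(\Phi)-\gamma_n)_+}{2},\label{eq:fid}\\
\min_\Theta D(\Theta[U],V)&=\frac{(\sin\A(V)-\sin\gamma_n)_+}{2},\label{eq:dia}
\end{align}
where $\Theta$ ranges over real circuits, or over real processes, with $n$ uses. For $n=1$ no protocol beats these values.
\end{theorem}

\begin{proof}
Let $\Psi=\Theta[U]$, so that $\A(\Psi)\le\gamma_n$. Both metrics are invariant under conjugation. The triangle inequality gives $\A(\Phi)\le2\B(\Psi,\Phi)+\gamma_n$ and $\sin\A(V)=D(V,V^*)\le2D(\Psi,V)+\sin\gamma_n$. These are the two converse bounds.

For achievability we may assume that the angle of the target exceeds $\gamma_n$. By Theorem~\ref{th:main} it is enough to find a suitable $\Psi$ with $\A(\Psi)\le\gamma_n$.

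For Eq.~\eqref{eq:fid}, let $\Psi$ be the channel obtained from Lemma~\ref{lem:dil} on replacing $K$ by $K'=\gamma_nK/\A(\Phi)$. Equation~\eqref{eq:var} with $T=I$ gives $\A(\Psi)\le\gamma_n$. The matrices $K$ and $K'$ commute, and $\|K-K'\|\le(\A(\Phi)-\gamma_n)/2$. The purified outputs of $\Phi$ and $\Psi$ thus have overlap at least $\cos[(\A(\Phi)-\gamma_n)/2]$ on every input.

For Eq.~\eqref{eq:dia}, put $s=\sin\gamma_n/\sin\A(V)$. Let $\Psi$ apply $V$ with probability $(1+s)/2$ and $V^*$ otherwise. Then $D(\Psi,V)=\frac{1-s}{2}\sin\A(V)$, as required. On any pure input, the outputs of $V$ and $V^*$ have overlap $\cos\theta$ with $\theta\le\A(V)$. In a two-dimensional space containing both, we may take their Bloch vectors to be $(\cos\theta,\pm\sin\theta,0)$. The outputs of $\Psi$ and $\Psi^*$ then have Bloch vectors $r_\pm=(\cos\theta,\pm s\sin\theta,0)$. Their squared fidelity is $\frac12(2+r_+\!\cdot r_--|r_+|^2)=1-s^2\sin^2\theta\ge\cos^2\gamma_n$. Hence $\A(\Psi)\le\gamma_n$.
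\end{proof}

\section{Consequences for the imaginarity-generating power}
\label{sec:igp}

Following Ref.~\cite{IGP}, let $\mathcal I(\sigma)=\frac14\|\sigma-\sigma^*\|_2^2$. For a channel with input dimension $d\ge2$, let $\bar{\mathcal I}(\Phi)_{\mathcal P}$ be the mean of $\mathcal I(\Phi(\rho))$ over an orthogonally invariant ensemble of real states of purity $\mathcal P$. For unitaries, Ref.~\cite{IGP} proves
\begin{equation}\label{eq:g}
\bar{\mathcal I}(U)_{\mathcal P}=\frac{d\,(d\mathcal P-1)}{2(d-1)(d+2)}\,g(U),\qquad g(U)=1-\frac{|\Tr U^TU|^2}{d^2}.
\end{equation}
We first extend this formula to all channels.

\begin{proposition}
Let $\Phi_-=(\Phi-\Phi^*)/2$, and let $\{\tau_a\}$ be an orthonormal basis of the real symmetric traceless $d\times d$ matrices. Then
\begin{equation}
\bar{\mathcal I}(\Phi)_{\mathcal P}=\|\Phi_-(I/d)\|_2^2+\frac{2(d\mathcal P-1)}{d(d-1)(d+2)}\sum_a\|\Phi_-(\tau_a)\|_2^2 .
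\end{equation}
\end{proposition}

\begin{proof}
For real $\rho=I/d+\sum_ax_a\tau_a$ we have $\mathcal I(\Phi(\rho))=\|\Phi_-(\rho)\|_2^2$ and $\sum_ax_a^2=\mathcal P-1/d$. The orthogonal group acts irreducibly on the span of the $\tau_a$, which has dimension $m=(d-1)(d+2)/2\ge2$. Hence $\langle x_a\rangle=0$ and $\langle x_ax_b\rangle=\delta_{ab}(\mathcal P-1/d)/m$. Expanding the square gives the formula.
\end{proof}

Unlike $\A$, this extension is not faithful. A qubit measurement in the basis $|{\pm i}\rangle$, with its outcome stored in the computational basis, has zero IGP at every purity and has $\A=\pi/2$. Our conversion theorems show how far real processing can raise the IGP of a gate.

\begin{theorem}\label{th:igp}
\textbf{Optimal amplification of the IGP.} Let $n\ge1$, and let $U$ be a unitary with $\alpha=\A(U)$.

(i) The largest IGP of a channel reachable with $n$ uses of $U$ is $\frac12\sin^2\gamma_n$, at every purity.

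(ii) If $n\alpha<\pi/2$, the largest $g(V)$ among reachable unitaries $V$ of dimension $d\ge2$ is $\frac{4}{d^2}\lfloor d^2/4\rfloor\sin^2n\alpha$.

(iii) If a real superchannel converts $U$ into a unitary $V$ of the same dimension $d\ge2$, then
\begin{equation}\label{eq:amp}
\bar{\mathcal I}(V)_{\mathcal P}\le\frac2d\Big\lfloor\frac{d^2}{4}\Big\rfloor\,\bar{\mathcal I}(U)_{\mathcal P}.
\end{equation}
For $\mathcal P>1/d$ the constant is optimal for every $d$. So the IGP of unitaries is monotone under all real superchannels if and only if $d=2$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{th:main}, the output $\sigma$ on a real input obeys $\|\sigma-\sigma^*\|_1\le2\sin\gamma_n$. A traceless Hermitian $H$ satisfies $\|H\|_2^2\le\frac12\|H\|_1^2$, so $\mathcal I(\sigma)\le\frac12\sin^2\gamma_n$. Equality holds for the channel that always prepares $\cos(\gamma_n/2)|0\rangle+i\sin(\gamma_n/2)|1\rangle$. For $n\ge2$ this channel is reachable by Theorem~\ref{th:main}. For $n=1$, take a real unit $v$ with $|v^TMv|=\cos\alpha$ and apply Lemma~\ref{lem:gram}(a) to $Uv$, with a suitable phase.

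(ii) In terms of the eigenphases $\phi_j$ of $V^TV$,
\begin{equation}\label{eq:pairs}
g(V)=\frac4{d^2}\sum_{j<k}\sin^2\frac{\phi_j-\phi_k}{2}.
\end{equation}
By Theorem~\ref{th:main} we may take all $\phi_j\in[-n\alpha,n\alpha]$. Fix $j$. The sum $S=\sum_{k\ne j}e^{i\phi_k}$ has its argument in the same interval, and $|S+e^{i\phi_j}|$ decreases with $|\phi_j-\arg S|<\pi$. So moving $\phi_j$ to the endpoint farther from $\arg S$ does not decrease $g$. When all phases are at endpoints, at most $\lfloor d^2/4\rfloor$ pairs contribute to Eq.~\eqref{eq:pairs}, each with $\sin^2n\alpha$. The balanced choice attains this value. It is reachable by Theorem~\ref{th:main} for $n\ge2$, and by Eq.~\eqref{eq:poly} for $n=1$.

(iii) First let $\alpha<\pi/2$, and apply Eq.~\eqref{eq:pairs} to $U$. The extreme phases $\pm\alpha$ contribute $\sin^2\alpha$. Any other phase $\phi$, paired with these two, contributes $1-\cos\alpha\cos\phi\ge1-\cos\alpha\ge\frac12\sin^2\alpha$. Hence $g(U)\ge\frac2d\sin^2\alpha$, and Eq.~\eqref{eq:amp} follows from (ii).

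Now let $\alpha=\pi/2$, so that $\sum_jp_j\mu_j=0$ for some probability weights. The triangle inequality forces $p_j\le\frac12$. Thus $|\Tr M|=|\sum_j(1-2p_j)\mu_j|\le d-2$, and $g(V)/g(U)\le d^2/[4(d-1)]$. This equals $1$ for $d=2$. For $d\ge3$ it is at most $(d^2-1)/(2d)\le\frac2d\lfloor d^2/4\rfloor$.

For optimality, let $U^TU$ have eigenphases $(\alpha,-\alpha,0,\dots,0)$. Then $g(U)=\frac4{d^2}[\sin^2\alpha+(d-2)(1-\cos\alpha)]$. With $V$ optimal in (ii) for $n=1$, the ratio $g(V)/g(U)$ tends to $\frac2d\lfloor d^2/4\rfloor$ as $\alpha\to0$.
\end{proof}

\noindent\textbf{Remark 3.} The monotonicity proved in Ref.~\cite{IGP} concerns superoperations without memory and is unaffected. That memory can raise the IGP is implicit in Example~2 of Ref.~\cite{Luo}, where $\mathrm{diag}(1,i,1,\dots,1)$ is shown to be universal. That gate gives the factor $d^2/[4(d-1)]\sim d/4$. Theorem~\ref{th:igp} gives the exact worst case, which grows as $d/2$.

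\section{Universality of typical unitaries}
\label{sec:typ}

For Haar-random $U$, Ref.~\cite{IGP} shows that $g(U)\ge1-3d^{-2/3}$ except with probability $\exp(-d^{2/3}/64)$. The deviation actually occurs on the scale of its mean, $\langle1-g\rangle=2/[d(d+1)]$.

\begin{proposition}
For every $s>0$, $\ \Pr\big[g(U)\le1-(\sqrt2+s)^2/d^2\big]\le e^{-s^2/48}$.
\end{proposition}

\begin{proof}
An $L$-Lipschitz function of a Haar unitary, in the Hilbert--Schmidt metric, exceeds its mean by $s$ with probability at most $e^{-ds^2/(12L^2)}$~\cite{MM}. Apply this to $|\Tr U^TU|$. Since $\Tr U^TU-\Tr V^TV=\Tr[(U+V)^T(U-V)]$, we can take $L=2\sqrt d$. The mean is at most $\sqrt2$, because the second moment is $2d/(d+1)$~\cite{IGP}.
\end{proof}

A large IGP is a statement about averages. The next theorem says that a typical gate is exactly a maximal resource. By Theorem~\ref{th:main} and its proof, one use of $U$ implements every channel if and only if $\A(U)=\pi/2$.

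\begin{theorem}\label{th:typ}
\textbf{Typical universality.} Let $p_d$ be the probability that one use of a Haar-random $d$-dimensional unitary fails to implement every channel exactly. For $d\ge2$,
\begin{equation}\label{eq:pd}
p_d\le d\,\Big(\frac{\pi e}{2}\Big)^{d/2}2^{-d(d-1)/4}.
\end{equation}
The exponent is sharp: $\log_2p_d=-d^2/4+O(d\log d)$.
\end{theorem}

The proof is in Appendix~\ref{app:typ}.

\section{Conclusion}
\label{sec:con}

We have determined which channels a unitary gate can implement with real operations and a given number of uses. From two uses on, the answer depends only on the imaginarity angle, to which each use contributes at most $\A(U)$ under any causal structure. A single use is governed by the polygon of $U^TU$. These results give exact costs, optimal errors and the optimal amplification of the IGP. They also show that almost every large gate is universal in one use.

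The constructions require a unitary source. For a noisy source, Property~\ref{p:mono} gives only a necessary condition, and finding the exact cost remains open. We have also not obtained closed forms for the optimal single-use error, or for the diamond-norm error when the target is not unitary.

\appendix

\section{Proof of Lemma~\ref{lem:dil}}
\label{app:dil}

Put $\gamma=\A(\Phi)$ and $\tau=\tan(\gamma/2)$. Choose a symmetric optimizer $T$ in Eq.~\eqref{eq:var} and write $T=J^TJ$ by Lemma~\ref{lem:gram}(b). Then $X=(I\otimes J)W$ is a Stinespring isometry of $\Phi$ with $X^TX=G_T$.

Write $X=P+iQ$ with $P,Q$ real. By Eq.~\eqref{eq:PQ}, the Hermitian part of $G_T$ is $P^TP-Q^TQ$, so $P^TP-Q^TQ\ge\cos\gamma\,I$. Together with $P^TP+Q^TQ=I$, this gives
\begin{equation}
P^TP\ge\cos^2(\gamma/2)\,I,\qquad Q^TQ\le\sin^2(\gamma/2)\,I .
\end{equation}
Thus $P$ is injective, and $H_0Px=Qx$ defines a real linear map $H_0$ on $\mathrm{ran}P$ with $\|H_0\|\le\tau$.

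We extend $H_0$ to a symmetric matrix without exceeding this norm bound. This is Krein's extension theorem~\cite{Krein}, and the construction is short. In the decomposition $\mathrm{ran}P\oplus(\mathrm{ran}P)^\perp$ of the real output space, write $H_0=\binom{S}{B}$. The block $S$ is symmetric because $P^TQ$ is, and $S^2+B^TB\le\tau^2I$. With $\Lambda=(\tau^2I-S^2)^{1/2}$ we have $B^TB\le\Lambda^2$, so $B=C\Lambda$ for a real contraction $C$. Define
\begin{equation}
H=\begin{pmatrix}I&0\\0&C\end{pmatrix}\begin{pmatrix}S&\Lambda\\\Lambda&-S\end{pmatrix}\begin{pmatrix}I&0\\0&C^T\end{pmatrix}.
\end{equation}
The middle factor squares to $\tau^2I$. Hence $H$ is real symmetric with $\|H\|\le\tau$. Its first block column is $H_0$, so $HP=Q$.

Finally let $K=\arctan H$ and $R=(I+H^2)^{1/2}P$. Both are real, $\|K\|\le\gamma/2$, and $R^TR=P^TP+Q^TQ=I$. Moreover $X=(I+iH)P=e^{iK}R$. \qed

\section{Proof of Lemma~\ref{lem:phase}}
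\label{app:phase}

Put $\alpha=\A(U)$. By Property~\ref{p:uni}, the gate $O^TU$ acts as $Z_\alpha=\mathrm{diag}(e^{i\alpha/2},e^{-i\alpha/2})$ on the plane spanned by real unit eigenvectors $v_\pm$ of $K_U$ with eigenvalues $\pm\alpha/2$. We work in this plane.

We first tune a phase continuously by placing a rotation between two uses, an idea also used in sequential discrimination~\cite{DFY}:
\begin{equation}
S_\theta=Z_\alpha\begin{pmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{pmatrix}Z_\alpha
=\begin{pmatrix}e^{i\alpha}\cos\theta&-\sin\theta\\\sin\theta&e^{-i\alpha}\cos\theta\end{pmatrix}.
\end{equation}
The symmetric unitary $S_\theta^TS_\theta$ has determinant $1$ and trace $2(\cos^2\theta\cos2\alpha+\sin^2\theta)$. Since $2\alpha<\pi$, for any $|\phi|\le2\alpha$ we can choose $\theta$ so that its eigenvalues are $e^{\pm i\phi}$. Let $v$ be a real unit eigenvector for $e^{i\phi}$. The vector $w=e^{-i\phi/2}S_\theta v$ satisfies $w^\dagger w=w^Tw=1$, so it is real. Rotating $v_+$ to $v$ beforehand and $w$ to $v_+$ afterwards, two uses map $v_+$ to $e^{i\phi/2}v_+$.

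Each further use can multiply $v_+$ by $e^{i\alpha/2}$ or, if we swap $v_+$ and $v_-$ before and after it, by $e^{-i\alpha/2}$. The intervals $[-2\alpha,2\alpha]+(n-2-2m)\alpha$, for $m=0,\dots,n-2$, cover $[-n\alpha,n\alpha]$. So for every $|\phi|\le n\alpha$ there are real orthogonal $O_0(\phi),\dots,O_n(\phi)$ with
\begin{equation}
O_n(\phi)\,U\,O_{n-1}(\phi)\cdots U\,O_0(\phi)\,v_+=e^{i\phi/2}v_+ .
\end{equation}

Now write $K=\sum_k\kappa_ku_ku_k^T$ with real orthonormal $u_k$, so that $|2\kappa_k|\le n\alpha$. Attach an ancilla in the state $v_+$. Alternate the real orthogonal gates $\sum_ku_ku_k^T\otimes O_m(2\kappa_k)$, for $m=0,\dots,n$, with $I\otimes U$. The gate $U$ itself is never controlled. This circuit maps $\psi\otimes v_+$ to $e^{iK}\psi\otimes v_+$ for every $\psi$. \qed

\section{Proof of Theorem~\ref{th:typ}}
\label{app:typ}

For Haar $U$, the matrix $U^TU$ belongs to the circular orthogonal ensemble~\cite{Dyson}. Relative to independent uniform phases, its eigenvalues $z_j=e^{i\theta_j}$ have density $\Delta/N_d$, where
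\begin{equation}
\Delta=\prod_{j<k}|z_j-z_k|,\qquad N_d=\frac{\Gamma(1+d/2)}{\Gamma(3/2)^d}.
\end{equation}
By Property~\ref{p:uni}, $p_d$ is the probability that all $z_j$ lie in some open half circle.

\emph{Upper bound.} On this event, all points lie in the half circle that starts at one of them and runs counterclockwise. For independent uniform phases this has probability at most $d\,2^{1-d}$. It remains to bound $\Delta$, and after a rotation we may assume $|\theta_j|\le\pi/2$.

Let $s=2^{-1/2}$ and let $T_k$ be the Chebyshev polynomials. Put $q_0=1$ and
\begin{equation}
q_k(e^{i\theta})=2(is)^ke^{ik\theta/2}\,T_k\Big(\frac{\sin(\theta/2)}{s}\Big),\qquad k\ge1 .
\end{equation}
Since $T_k$ has the parity of $k$ and leading coefficient $2^{k-1}$, the function $q_k$ is a monic polynomial of degree $k$ in $e^{i\theta}$. On the half circle, $|q_k|\le2s^k$. Hadamard's inequality gives
\begin{equation}
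\Delta=\big|\det[q_{k-1}(z_j)]_{j,k=1}^d\big|\le d^{d/2}\,2^{d-1}s^{d(d-1)/2}.
\end{equation}
From $\Gamma(1+x)\ge(x/e)^x$ we get $N_d\ge(2d/\pi e)^{d/2}$. Multiplying the three estimates gives Eq.~\eqref{eq:pd}.

\emph{Lower bound.} The arc $|\theta|\le\pi/2$ has logarithmic capacity $s$. Its equilibrium measure $\omega$ has density $h(\theta)=\cos(\theta/2)/\sqrt{s^2-\sin^2(\theta/2)}$ relative to $d\theta/2\pi$~\cite{Simon}. Thus $\iint\ln|z-z'|\,d\omega\,d\omega=\ln s$, and $\kappa=\int\ln h\,d\omega$ is finite. Restricting all points to the interior of this arc and applying Jensen's inequality,
\begin{equation}
N_d\,p_d\ge\int\frac{\Delta}{\prod_jh(\theta_j)}\,d\omega^{\otimes d}\ge s^{d(d-1)/2}e^{-\kappa d}.
\end{equation}
Hadamard's inequality gives $\Delta\le d^{d/2}$ everywhere, so $N_d\le d^{d/2}$. Therefore $\log_2p_d\ge-d^2/4-O(d\log d)$. \qed

\end{document}
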